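\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bdry}{\partial}
\newcommand{\HF}{\widehat{HF}}

\begin{document}
\title{Tight, non-fillable contact structures from one Legendrian link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etnyre and Honda on tight contact structures without symplectic fillings, by surgery on an explicit Legendrian link.
\end{abstract}
\maketitle

\section{Introduction}

Bennequin \cite{Be} showed that the standard contact structure on $\R^3$ has no overtwisted disk, and Eliashberg \cite{E89} reduced the classification of the structures that have one to homotopy theory. The remaining structures are called \emph{tight}. For a long time they were detected mainly through the theorem of Gromov and Eliashberg \cite{Gr,E90} that symplectically fillable structures are tight. Etnyre and Honda \cite{EH} found the first counterexamples to the converse.

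\begin{thm}[Etnyre--Honda]\label{main}
Denote by $M_1$ and $M_2$ the Seifert fibered spaces over $S^2$ with invariants $(-\frac12,\frac14,\frac14)$ and $(-\frac23,\frac13,\frac13)$. There are a tight contact structure $\xi_0$ on $M_1$ and two nonisotopic tight contact structures $\xi_+,\xi_-$ on $M_2$, none of which is weakly symplectically semi-fillable.
\end{thm}

The proof in \cite{EH} obtains tightness by moving a convex torus off a hypothetical overtwisted disk, as in \cite{Ho}. A longer analysis of dividing sets then produces a Legendrian surgery leading to a manifold which, by work of Lisca \cite{L99}, has no semi-fillable structure. Both parts depend on the classification of tight structures on solid and thickened tori. There are two later approaches to the second part. Christian \cite{Ch} excludes strong fillings by means of Menke's decomposition theorem. Matkovi\v c \cite{Ma} decides fillability for the zero-twisting structures on a class of Seifert spaces containing $M_1$ and $M_2$. She uses the surgery diagrams of \cite{LS3}, Wendl's theorem on planar open books, and a study of monodromy factorizations. Neither approach supplies tightness.

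Here we construct the contact structures by surgery, so that the Legendrian knots needed for non-fillability are in view from the start. We write down a Stein fillable contact manifold $Y$ containing a Legendrian link $A\cup K\cup B$, and form the chain of contact surgeries
\begin{equation}\label{chain}
Y\xrightarrow[A]{-1}S^1\times S^2\xrightarrow[K]{+1}M_1
\xrightarrow[K_\pm]{-1}M_2\xrightarrow[B]{-1}P_3 .
\end{equation}
The knots $K_\pm$ are the two stabilizations of a push-off of $K$, and $P_n$ denotes $n$-surgery on the right-handed trefoil. Nonvanishing of the Ozsv\'ath--Szab\'o contact invariant passes from left to right, because at the one positive surgery there is an exact sequence of vector spaces of dimensions $2,4,2$. Non-fillability passes from right to left, starting from Lisca's obstruction for $P_3$. Thus one argument treats all three structures, with no dividing sets, case analysis or classification theorems. In exchange we use the basic formal properties of Heegaard Floer homology, for tightness only.

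The closest earlier work is that of Lisca and Stipsicz, to whom the method of proving tightness by an exact triangle is due. They apply it in \cite{LS} to circle bundles and Seifert spaces over surfaces of positive genus, using in genus one a knot topologically equivalent to $K\subset Y$. In \cite{LS1} they apply it to $P_2$, $P_3$ and other surgeries on knots in $S^3$. Those results do not cover $M_1$ and $M_2$. What we add is the link $A\cup K\cup B$, which places $M_1$ and $M_2$ between these two families. The idea of reducing non-fillability to Lisca's obstruction comes from \cite{EH}.

\medskip\noindent
\emph{Remark on conventions.} As in \cite{EH}, contact structures are positive and oriented, and diffeomorphisms preserve orientation. A singular fiber has invariant $\beta/\alpha$ if the meridian of its neighborhood $V$ is $\alpha s-\beta f$. Here $f$ is a regular fiber and $s$ is a section, with $s\cdot f=1$ on $\bdry V$. A Seifert space over $S^2$ is determined by its invariants modulo $1$ together with their sum.

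\section{Background}

This section collects the general results used in the proof. Section \ref{surg} concerns surgery, Section \ref{fill} the obstruction to fillings, and Section \ref{floer} the contact invariant.

\subsection{Surgeries}\label{surg}
The mapping torus of $h\colon F\to F$ is $F\times[0,1]$ with $(p,1)$ identified with $(h(p),0)$. Recall that $(-1/n)$-surgery on a simple closed curve $\gamma$ in a fiber, relative to the framing given by the fiber, composes the monodromy with $\tau_\gamma^n$. Here $\tau_\gamma$ is the right-handed Dehn twist. The same holds for open books.

In a \emph{contact $(\pm1)$-surgery} on a Legendrian knot, the coefficient is measured against the contact framing, and the contact structure is unchanged outside a small neighborhood of the knot \cite{DG2}. Contact $(-1)$-surgery is called \emph{Legendrian surgery}.

A \emph{weak semi-filling} of $(M,\xi)$ is a compact connected symplectic 4-manifold $(W,\omega)$ together with a contact structure on its oriented boundary, such that $\omega$ is positive on the contact planes and $(M,\xi)$ is one boundary component. The next fact is now standard. Since it first appeared in \cite{EH}, we include a proof, using the collar trick of \cite{E04}.

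\begin{lem}\label{weak}
Legendrian surgery preserves weak semi-fillability.
\end{lem}

\begin{proof}
Let $(W,\omega)$ be a weak semi-filling of $(M,\xi)$, let $\alpha$ be a contact form with $d\alpha|_\xi>0$, and let $L\subset M$ be a Legendrian knot. Put $\eta=\omega|_{TM}$, and choose a 1-form $\beta$ on $M$ with $d\beta=\eta$ near $L$. Take a smooth function $\rho$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. On $[0,3R]\times M$ the form $\Omega=\eta+d\big(t\alpha-\rho(t/R)\beta\big)$ satisfies
\[
\tfrac12\Omega^2=dt\wedge(\alpha-R^{-1}\rho'\beta)\wedge(t\,d\alpha+\eta-\rho\,d\beta).
\]
For $t\le R$ this is positive because $\alpha\wedge\eta>0$. For $t\ge R$ it equals $t\,dt\wedge(\alpha\wedge d\alpha+O(1/R))$. So for large $R$ the form $\Omega$ is symplectic, and it is positive on $\xi$ at $t=3R$. It restricts to $\eta$ at $t=0$, so the collar glues symplectically to $W$. Near $\{3R\}\times L$ we have $\Omega=d(t\alpha)$. This is all that is needed to attach Weinstein's handle \cite{We} along $L$.
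\end{proof}

\subsection{Lisca's obstruction}\label{fill}
Three blow-ups turn the $3$-framed right-handed trefoil into the star-shaped plumbing with center $-1$ and legs $-2,-3,-3$. Hence $P_3$ has Seifert invariants $(-\frac12,\frac13,\frac13)$, and $-P_3$ is the link of the $E_6$ singularity. In other words, $-P_3$ is the quotient of $S^3$ by the binary tetrahedral group, and it bounds the negative definite $E_6$ plumbing $Q$.

\begin{thm}[Lisca \cite{L99}]\label{lisca}
No contact structure on $P_3$ is weakly semi-fillable.
\end{thm}

We recall how this follows from two general theorems. The first says that if a boundary component of a weak semi-filling $W$ has a metric of positive scalar curvature, then $\bdry W$ is connected and $b_2^+(W)=0$ \cite{L98}. The second says that a definite intersection form of a closed oriented smooth 4-manifold is diagonalizable over $\Z$ \cite{Do}.

\begin{proof}
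If $W$ is a weak semi-filling, then $W\cup Q$ is closed and negative definite. So the $E_6$ lattice embeds in some $\Z^N$, and each vertex becomes a vector $\pm e_i\pm e_j$. Each of the three neighbors of the trivalent vertex shares exactly one index with it, so two of them, $p$ and $q$, share the same index. Being orthogonal, $p$ and $q$ then have both indices in common, and $p\equiv q\pmod 2$. But one of them, say $p$, lies on a leg of length two. The end of that leg pairs to $\pm1$ with $p$ and to $0$ with $q$, a contradiction.
\end{proof}

\subsection{The contact invariant}\label{floer}
We use Heegaard Floer homology with coefficients in $\Z/2$. A closed contact 3-manifold $(M,\xi)$ has an invariant $c(\xi)\in\HF(-M)$. We need the following facts.

\begin{enumerate}
\item[(F1)] The class $c(\xi)$ is zero if $\xi$ is overtwisted, and nonzero if $\xi$ is Stein fillable \cite{OS3}.
\item[(F2)] Legendrian surgery preserves the condition $c(\xi)\ne0$ \cite[Corollary 2.4]{LS}.
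\item[(F3)] Let $(M',\xi')$ result from contact $(+1)$-surgery on $L\subset(M,\xi)$, and let $M''$ result from smooth surgery on $L$ with the contact framing. Then there is an exact sequence
\[
\HF(-M)\xrightarrow{\ F\ }\HF(-M')\longrightarrow\HF(-M'')
\]
with $F(c(\xi))=c(\xi')$ (\cite[Theorem 9.16]{OS2}, \cite[Theorem 2.3]{LS}).
\item[(F4)] For $S^1\times S^2$ and for $P_0$, with either orientation, $\HF$ has dimension $2$ \cite{OS2,OS1}.
\item[(F5)] If $b_1(M)=1$, then $\dim\HF(M,\mathfrak s)\ge2$ for every torsion Spin$^c$ structure $\mathfrak s$. Indeed, $HF^\infty(M,\mathfrak s)$ has rank $2$ over $(\Z/2)[U,U^{-1}]$ \cite[Theorem 10.1]{OS2}, and this rank is a lower bound for $\dim\HF(M,\mathfrak s)$.
\end{enumerate}

\section{The proof of the theorem}

\subsection{A Legendrian link}
On $(\C/2\pi\Z)^2$, with complex coordinates $x+iu$ and $y+iv$, put
\begin{gather*}
\phi=u^2+v^2+\cos x+\cos y,\\
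\alpha=-d\phi\circ J=-2u\,dx-\sin x\,du-2v\,dy-\sin y\,dv.
\end{gather*}
Then $d\alpha=(2-\cos x)\,dx\wedge du+(2-\cos y)\,dy\wedge dv$, so $\phi$ is strictly plurisubharmonic. It is exhausting, with critical values $0$ and $\pm2$. Hence $\ker\alpha$ is a Stein fillable contact structure on $Y=\phi^{-1}(1)$. We define three disjoint knots in $Y$ by
\begin{gather*}
K=\{u=v=0\},\\
A=\{y=\pi,\ u=0,\ v>0\},\qquad B=\{x=\pi,\ v=0,\ u>0\}.
\end{gather*}

The set $D=\{\cos x+\cos y>1\}\subset T^2$ is an open disk about the origin, contained in the square $|x|,|y|\le\pi/2$. Let $\Sigma=T^2\setminus D$, oriented by $dx\wedge dy$, and write $u-iv=re^{i\theta}$. On $Y$ we have $r^2=1-\cos x-\cos y$, so $(x,y,\theta)$ identifies $Y\setminus K$ with $\operatorname{int}\Sigma\times S^1$. This identification preserves orientation, because $\bdry_r$ points out of $\{\phi\le1\}$ and
\[
dx\wedge du\wedge dy\wedge dv=r\,dr\wedge dx\wedge dy\wedge d\theta .
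\]
Thus $\theta$ defines an open book on $Y$ with binding $K$, page $\Sigma$ and trivial monodromy. We use it only topologically. The knots $A$ and $B$ lie on pages, where they run in the $x$- and $y$-directions. The standard meridian and longitude of $K$ are $\mu=\{pt\}\times S^1$ and $\lambda=\bdry\Sigma\times\{pt\}$.

\begin{lem}\label{link}
The link $A\cup K\cup B$ is Legendrian. The contact framings of $A$ and $B$ are their page framings, and the contact framing of $K$ is $\mu+\lambda$.
\end{lem}

\begin{proof}
Each term of $\alpha$ pulls back to zero on each knot. Along $A$ the field $\bdry_y$ is tangent to the page, and it is transverse to the contact planes since $\alpha(\bdry_y)=-2v\neq0$. The same holds for $\bdry_x$ along $B$.

Along $K$ the field $\sin x\,\bdry_u+\sin y\,\bdry_v$ is tangent to $Y$, and $\alpha$ takes on it the value $-\sin^2x-\sin^2y\ne0$. So it defines the contact framing. It points into the page $\theta=-\arg(\sin x+i\sin y)$. As $\bdry\Sigma$ runs once clockwise around the origin, this angle increases by $2\pi$.
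\end{proof}

\subsection{The surgered manifolds}
Let $(Z,\zeta)$ be the result of Legendrian surgery on $A\subset Y$. Let $Z_n$ be the result of the smooth surgery on $K\subset Z$ that kills $n\mu+\lambda$. To identify these manifolds we project $\Sigma\times S^1$ first to the $\theta$-circle and then to the $y$-circle.

\begin{lem}\label{top}
\begin{enumerate}
\item $Z\cong S^1\times S^2$, and $H_1(Z_n)\cong\Z\oplus\Z/n$ with $\mu$ generating the second summand.
\item Surgery on $B\subset Z_n$, with coefficient $-1$ relative to the page, yields $P_n$.
\item $Z_1\cong P_0$, $Z_2\cong M_1$ and $Z_3\cong M_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The knot $K\subset Z$ is the binding of the open book $(\Sigma,\tau_A)$. This is a stabilization of the annulus open book with trivial monodromy, so $Z\cong S^1\times S^2$. The mapping torus of $\tau_A$ has first homology $\Z\oplus\Z\mu$, in which $\lambda=0$.

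(2) The surgery on $B$ changes the open book to $(\Sigma,\tau_A\tau_B)$. This is the open book of $S^3$ whose binding is the right-handed trefoil.

(3) Regard $\Sigma\times S^1\subset T^3$ as the exterior of the circle $C=\{x=y=0\}$. The meridian of $C$ is $\bdry D=-\lambda$ and its longitude is $\mu$. So $Z_n$ is obtained from $T^3$ by $(-1)$-surgery on $A$ and $(-1/n)$-surgery on $C$. Both curves lie in fibers of the projection $y\colon T^3\to S^1$, and these fibers induce the framings we are using. In the fiber, $C$ and $A$ are the two coordinate circles. Therefore $Z_n$ is the torus bundle with monodromy
\[
h_n=\tau_C^n\tau_A=
\begin{pmatrix}1&n\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}
=\begin{pmatrix}1-n&n\\-1&1\end{pmatrix}
\]
in a positive basis. For $n=1$ this is the monodromy of the right-handed trefoil, so $Z_1\cong P_0$.

The trace of $h_n$ is $2-n$ and its lower left entry is negative. Hence, in suitable flat metrics, $h_2$ and $h_3$ are clockwise rotations through $2\pi/4$ and $2\pi/3$. The map $h_n$ has $|\det(h_n-I)|=n$ fixed points, and $h_2^2=-I$ has four. So the suspension flow is a Seifert fibration whose singular fibers have orders $(2,4,4)$ for $n=2$ and $(3,3,3)$ for $n=3$. The base is $S^2$ by the Riemann--Hurwitz formula.

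At a singular fiber of order $k$, the return map is the clockwise rotation through $2\pi/k$. A nearby regular fiber is therefore $f=k\ell-m$, where $m$ is the meridian and $\ell$ is a suitable longitude. Since $m=k\ell-f$ and $\ell\cdot f=1$, the Seifert invariant is $1/k$ modulo $1$. The invariants sum to zero, because a closed surface is transverse to the fibers. They may thus be taken to be $(-\frac12,\frac14,\frac14)$ and $(-\frac23,\frac13,\frac13)$.
\end{proof}

\subsection{The tight contact structures}
By Lemma \ref{link}, contact $(+1)$-surgery on $K\subset(Z,\zeta)$ kills $2\mu+\lambda$. Let $\xi_0$ be the resulting contact structure on $Z_2\cong M_1$.

\begin{prop}\label{first}
We have $c(\xi_0)\neq0$. In particular, $\xi_0$ is tight.
\end{prop}

\begin{proof}
By (F1) and (F2), $c(\zeta)\ne0$. By (F3) there is an exact sequence
\[
\HF(-Z)\xrightarrow{\ F\ }\HF(-Z_2)\longrightarrow\HF(-Z_1)
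\]
with $F(c(\zeta))=c(\xi_0)$. The outer terms have dimension $2$, by Lemma \ref{top} and (F4). Since $H_1(Z_2)\cong\Z\oplus\Z/2$, there are two torsion Spin$^c$ structures on $Z_2$, so the middle term has dimension at least $4$ by (F5). Hence $F$ has rank at least $2$, and is injective.
\end{proof}

Let $K'$ be a Legendrian push-off of $K$ lying just outside the surgery region. Let $K_+$ and $K_-$ be its positive and negative stabilizations, regarded as knots in $(M_1,\xi_0)$. Legendrian surgery on either of them completes a contact $(+2)$-surgery on $K$ in the sense of Ding and Geiges \cite{DG2}. We check directly what we need.

\begin{prop}\label{second}
Legendrian surgery on $K_\pm$ yields a tight contact structure $\xi_\pm$ on $Z_3\cong M_2$. The structures $\xi_+$ and $\xi_-$ are not isotopic.
\end{prop}

\begin{proof}
Enlarge the surgery solid torus in $Z_2$ to a solid torus $V$, disjoint from $B$, with $K'\subset\bdry V$. The meridian of $V$ is $m=2\mu+\lambda$. The knot $K'$ is the curve $\kappa=\mu+\lambda$, and its contact framing is the one given by $\bdry V$. Since $m\cdot\kappa=1$, the framed knot $K'$ is smoothly isotopic to the core of $V$ with framing $\kappa$. Stabilization lowers the contact framing by one. So Legendrian surgery on $K_\pm$ replaces $V$ by a solid torus with meridian
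\[
\kappa-2m=-(3\mu+\lambda),
\]
and the result is $Z_3$. Tightness follows from Proposition \ref{first}, (F2) and (F1).

To distinguish $\xi_+$ from $\xi_-$ we compare Euler classes. Choose a generic section $\sigma$ of $\xi_0$ whose zero set $\Gamma$ misses a tubular neighborhood of $K'$ containing $K_\pm$. Let $r_\pm$ be the rotation number of $K_\pm$ relative to $\sigma$, so that $r_+-r_-=2$. Near a Legendrian knot, the tangent vector trivializes the contact planes, and this trivialization extends over the solid torus glued in by Legendrian surgery \cite[proof of Proposition 2.3]{Go}. The core of that solid torus is homologous to $m$. So, with a sign $\epsilon$ depending only on orientation conventions, $e(\xi_\pm)$ is Poincar\'e dual to $[\Gamma]+\epsilon r_\pm m$. The difference of these classes is $2\epsilon m=4\epsilon\mu$. It is nonzero because $\mu$ has order $3$ in $H_1(Z_3)$.
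\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{first} and \ref{second}, only non-fillability remains. All surgeries so far took place away from $B$. So $B$ is Legendrian in $(M_2,\xi_\pm)$, and its contact framing is still the page framing. By Lemma \ref{top}(2), Legendrian surgery on $B$ gives a contact structure on $P_3$. Lemma \ref{weak} and Theorem \ref{lisca} now show that neither $\xi_+$ nor $\xi_-$ is weakly semi-fillable. Since $\xi_+$ comes from $\xi_0$ by Legendrian surgery, Lemma \ref{weak} shows that $\xi_0$ is not weakly semi-fillable either. \qed

\medskip\noindent
\emph{Remark.} Although the proof does not need it, these are the same structures as in \cite{EH}. The universally tight structures on $M_1$ and $M_2$ are weakly fillable \cite{DG1}. Apart from them, $M_1$ has exactly one tight structure and $M_2$ has exactly two \cite{Ho}.

\section{Remaining questions}

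Etnyre and Honda asked whether Legendrian surgery preserves tightness on closed manifolds, and Wand \cite{Wa} proved that it does. Floer homology is therefore essential to our argument only at the second arrow of \eqref{chain}.

\begin{question}
Is there an equally short geometric proof that contact $(+1)$-surgery on $K\subset S^1\times S^2$ is tight?
\end{question}

The knot $K$ bounds the Lagrangian punctured torus $\{u=v=0,\ \phi\le1\}$, and $A$ and $B$ are conormal lifts of curves on this surface. One can form such a link from any collection of curves on a once-punctured surface.

\begin{question}
Perform Legendrian surgery on the conormal lifts of such a collection, and contact $(+1)$-surgery on the boundary of the surface. For which collections is the result weakly fillable?
\end{question}

\end{document}
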